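# Internal modes and breakup of sine-Gordon solitons under general forces: sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sine-Gordon solitons under inhomogeneous forces that are neither weak nor exactly solvable. Every force that stretches the soliton creates an internal mode. No force of amplitude at most $f_*=\max_{b>0}(1-\cos b)/b=0.7246\ldots$ can make an internal mode unstable, whatever its shape, while any larger amplitude allows arbitrarily many unstable modes. Contrary to an earlier claim, a stably pinned soliton can have internal modes, even infinitely many. For odd spatiotemporal forces and damping $\gamma\ge2$, the same number $f_*$ is the exact threshold for nonlinear breakup. In this damping range we also prove the decay into an antisoliton and two solitons that González, Bellorín and Guerrero observed numerically, for every parameter value at which their internal mode is unstable.

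---

Fluxons in Josephson junctions, dislocations and magnetic domain walls are all modeled by sine-Gordon solitons [1]. Whether such an object has an internal mode matters, because the mode can store energy during collisions with impurities and other solitons [2]. The unperturbed sine-Gordon soliton has none, although a small perturbation can detach one from the edge of the phonon band [3].

This leads to the question: *which forces give the soliton an internal mode, and how strong must a force be to break it?*

Quintero *et al.* found no internal mode under uniform ac driving [4]. González, Bellorín and Guerrero [5,6] then considered

$$\phi_{tt}+\gamma\phi_t-\phi_{xx}+\sin\phi=F(x,t) \tag{1}$$

with the static force

$$F_B(x)=2(B^2-1)\sinh(Bx)/\cosh^2(Bx),\qquad B>0. \tag{2}$$

Here $4\arctan e^{Bx}$ is an exact solution. Its first internal mode and the corresponding eigenvalue are

$$\psi_1=\frac{\sinh Bx}{\cosh^\Lambda Bx},\qquad \Gamma_1=1-B^2(\Lambda-1)^2,\qquad \Lambda(\Lambda+1)=\frac2{B^2}. \tag{3}$$

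The mode is unstable for $B<B_*=(\sqrt{17}-3)/4$, that is, when $\max|F_B|>1-B_*^2=0.921\ldots$. Their simulations then show a decay into an antisoliton and two solitons. From this example they concluded that an internal mode requires sufficiently strong stretching, and cannot occur at a stable equilibrium.

Later work found a second solvable force, with a $1/x$ tail and infinitely many modes [7], and studied the instability in two dimensions [8]. To our knowledge, the existing results on these modes concern special profiles or weak perturbations, and the breakup has not been proved.

In the present paper we prove five results. The first three concern the spectrum for general forces and hold for all $\gamma\ge0$. The last two concern the nonlinear evolution.

Static forces are assumed continuous and vanishing at infinity, except for auxiliary step functions. With $y=\phi-\pi$, the static equation and the stability operator are

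$$-y''-\sin y=F(x),\qquad \widehat L=-\partial_x^2-\cos y. \tag{4}$$

A *kink* is a solution with $y(\pm\infty)=\pm\pi$ that meets $2\pi\mathbb Z$ at exactly one point, its center. This excludes states already made of several solitons, but does not require monotonicity. We place the center at $x=0$, so $0<y<2\pi$ for $x>0$. The reflection $y\to-y(-x)$, $F\to-F(-x)$ exchanges the two half-lines.

The essential spectrum of $\widehat L$ is $[1,\infty)$. Its eigenvalues $\Gamma_0<\Gamma_1<\dots<1$ correspond to the translational mode and the internal modes. A mode is unstable if $\Gamma_n<0$.

For $F=0$ the kink is $y_0=4\arctan e^x-\pi$, and $\widehat L_0=-\partial_x^2+1-2\,\mathrm{sech}^2x$ satisfies

$$\widehat L_0\,\mathrm{sech}\,x=0,\qquad \widehat L_0\tanh x=\tanh x .$$

We will use three elementary facts about Eq. (4). First,

$$E=\tfrac12y'^2-1-\cos y\quad\text{satisfies}\quad E'=-Fy'. \tag{5}$$

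Second, the standard method of sub- and supersolutions applies. Suppose that $\underline y\le\overline y$ are bounded on $[0,\infty)$, that $\underline y(0)\le0\le\overline y(0)$, and that $-\underline y''-\sin\underline y\le F\le-\overline y''-\sin\overline y$. Then a solution with $y(0)=0$ lies between them.

Third, a solution with $0<y\le3\pi/2$ on $x>0$ tends to $\pi$ if either $\liminf_{x\to\infty}y>0$ or $F\ge0$. Indeed, the limits of its translates are complete pendulum orbits in $[0,3\pi/2]$, hence the constants $0$ or $\pi$. When $F\ge0$, the limit $0$ is excluded by Sturm's theorem, since a positive function cannot satisfy $-y''\ge y/2$ on arbitrarily long intervals.

*How much stretching is needed to create an internal mode?*

**Result 1.** *Let $F\not\equiv0$ satisfy $(x-x_*)F(x)\le0$ for some $x_*$. Then every kink has $\Gamma_0<0$ and at least one internal mode.*

No smallness, symmetry or decay rate is assumed. We first show that $|y|\le|y_0|$.

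Suppose that $F\le0$ on $[x_1,\infty)$, where $x_1\ge0$ and $y(x_1)\le y_0(x_1)$. Then $y\le\pi$ there, because $y''>0$ wherever $\pi<y<2\pi$. On a maximal interval where $y>y_0$, the Wronskian $W=y'y_0-yy_0'$ would satisfy

$$W'\ge yy_0\left(\frac{\sin y_0}{y_0}-\frac{\sin y}{y}\right)>0 .$$

But $W\ge0$ at the left end and $W\le0$ at the right end, finite or infinite. Hence $y\le y_0$ on $[x_1,\infty)$.

By reflection we may assume $x_*\le0$. Taking $x_1=0$ gives $y\le y_0$ for $x>0$, so $0\le y'(0)\le2$.

The reflected kink $\tilde y$ therefore starts with $E\le0$, and its force is nonnegative on $[0,|x_*|]$. On this interval, as long as $\tilde y$ increases, Eq. (5) gives $\tilde y'\le2\cos(\tilde y/2)$ and so $\tilde y\le y_0$. If it stops increasing, it is concave and decreases for the rest of the interval. Thus $\tilde y\le y_0$ up to $x_1=|x_*|$, and the Wronskian argument applies beyond that point.

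It follows that $\widehat L=\widehat L_0-V$ with $V\ge0$ and $V\not\equiv0$. The trial function $\mathrm{sech}\,x$ gives $\Gamma_0<0$. Let $\eta$ be a smooth even cutoff equal to $1$ near the origin. For $u=\alpha\,\mathrm{sech}\,x+\beta\,\eta(x/R)\tanh x$,

$$\langle u,(\widehat L-1)u\rangle=-2\alpha^2-\int Vu^2\,dx+O(\beta^2/R). \tag{6}$$

This form is negative definite for large $R$, so there are two eigenvalues below $1$. ∎

In particular, the force (2) has an internal mode for every $B<1$. One can see this in Eq. (3), where $\psi_1$ is square integrable as soon as $\Lambda>1$. The onset $B^2=1/3$ given in Refs. [5–8] comes from counting $[\Lambda]$ bound states, whereas there is one for each integer $0\le n<\Lambda$.

*How strong must a force be to make an internal mode unstable?*

The constant $f_*$ equals $\sin b_*$, where $b_*=2.3311\ldots$ solves $\tan(b/2)=b$. For $0<f\le f_*$ put

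$$b=\pi-\arcsin f,\qquad U_f(u)=\int_u^b(\sin s-f)\,ds .$$

Then $U_f(0)=\sin b\,[\tan(b/2)-b]\ge0$, with equality only at $f=f_*$. On $(0,b)$ the function $U_f$ first increases and then decreases to zero, so it is positive. Define $Y(x)$ for $x\ge0$ by

$$x=\int_0^{Y}\frac{du}{\sqrt{2U_f(u)}} . \tag{7}$$

This function rises from $0$ to $b$ and solves Eq. (4) with the constant force $-f$.

Let $\mu(f)$ be the bottom of the spectrum of $-\partial_x^2-\cos Y$ on the half-line, with a Dirichlet condition at the origin. This operator has essential spectrum $[\sqrt{1-f^2},\infty)$, and $Y'$ is a positive decaying solution at eigenvalue zero. Hence $\mu(f)\ge0$, with equality exactly when $Y'(0)=0$, that is, at $f=f_*$.

**Result 2.** *If $|F|\le f\le f_*$, every internal mode of every kink satisfies*

$$\Gamma_n>\mu(f)\ge0\qquad(n\ge1), \tag{8}$$

*and the bound $\mu(f)$ is optimal. For every $f>f_*$ and every $N$, some smooth, odd, compactly supported force with $|F|\le f$ has a monotone kink with at least $N$ unstable internal modes.*

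The main step is the estimate

$$Y(x)\le y(x)\le2\pi-b,\qquad x\ge0. \tag{9}$$

Let $J\subset(0,\infty)$ be a maximal interval on which $y<b$. At its right end, which is finite, $y=b$ and $y'\ge0$. Just to the left of that end, $y''\le f-\sin y<0$, so $y'>0$. Wherever $y'>0$,

$$\left[\tfrac12y'^2-U_f(y)\right]'=-(F+f)\,y'\le0 .$$

Integrating backwards gives $y'^2\ge2U_f(y)>0$, so $y'$ cannot vanish in $J$. Thus $y$ increases throughout $J$, which forces $J$ to begin at the origin. The inequality $y'\ge\sqrt{2U_f(y)}$ now gives $y\ge Y$.

The same argument applies to $2\pi-y$, whose force is $-F$. For this function no such interval can begin at the origin, so there is none. This proves (9).

By (9) and its reflection, $-\cos y(x)\ge-\cos Y(|x|)$, with strict inequality for large $|x|$. Some nonzero combination $u$ of the first two eigenfunctions vanishes at the origin, and it does not vanish identically near infinity. Therefore

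$$\Gamma_1\|u\|^2\ge\langle u,\widehat Lu\rangle>\mu(f)\|u\|^2 ,$$

which is (8).

For optimality we choose the profile and read off the force, as in Refs. [5,9]. Let $G\ge0$ be smooth and compactly supported in $(0,\pi)$, and set $U(u)=\int_u^\pi(\sin s-G)\,ds$. If $U>0$ on $[0,\pi)$, then $y'=\sqrt{2U(y)}$ defines an odd monotone kink, whose force is $-G(y(x))$ for $x>0$.

Let $G_f=f$ on $(0,b]$ and $G_f=\sin u$ on $[b,\pi)$. Every $G\le G_f$ gives $U>0$. As $G\to G_f$ in $L^1$, the kink converges locally uniformly to $Y$. Compactly supported odd trial functions then give $\limsup\Gamma_1\le\mu(f)$.

Now let $f>f_*$. Fix a nonzero smooth bump $0\le\chi\le1$ supported in $(0,1)$. Choose $G_0\le G_{f_*}$ as above with $\int(G_{f_*}-G_0)<(f-f_*)\int\chi$, and take $G=G_0+\lambda\chi$.

At $\lambda=f-f_*$ we have $U(0)<0$. So at some first value $\lambda_c<f-f_*$ the function $U$ acquires a zero in $[0,1)$. This zero is at least double; at the endpoint this follows from $U'(0)=0$. As $\lambda\uparrow\lambda_c$, the length $2\int_0^1du/\sqrt{2U}$ of the region $|y|\le1$ diverges. The potential of $\widehat L$ is at most $-\cos1<0$ in that region, so the number of negative eigenvalues diverges too. ∎

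The same construction shows that *an odd force with $|F|\le f_*$ has exactly one kink centered at the origin*. Existence follows because the two bounds in (9) are a subsolution and a supersolution. The difference of two such kinks solves $-z''+qz=0$ with $z(0)=0$, $q\ge-\cos Y$ and $q\to1$. It decays exponentially, and multiplying by $z$ and integrating gives $z=0$.

*Can a stably pinned soliton have internal modes?*

**Result 3.** *Let $F\not\equiv0$ be odd, with $0\le F\le f_*$ for $x>0$, and consider the kink centered at the origin.*

*(i) It is stable: $\Gamma_0>0$.*

*(ii) It has no internal mode if $\int_0^\infty F\sinh x\,dx\le2\pi$.*

*(iii) Given $\epsilon>0$ and $N$, it has at least $N$ internal modes if $F\ge\epsilon$ on a sufficiently long interval. It has infinitely many if $\liminf_{x\to\infty}xF>1/\sqrt2$.*

*(iv) The exponential rate in (ii) is optimal. For any $\epsilon>0$ and $0<\nu<1$, some such force with a single zero and $|F|\le\epsilon e^{-\nu|x|}$ produces an internal mode.*

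Since $y_0$ is a subsolution, uniqueness gives $v=y-y_0\ge0$ for $x>0$.

For (i), let $u$ be the decaying solution of $\widehat Lu=0$ on $[0,\infty)$. The Dirichlet positivity established above shows that it has no zero, so we take $u>0$. Integrating $(u\sin y+u'y')'=-u'F$ gives

$$u'(0)\,y'(0)=\int_0^\infty u'F\,dx. \tag{10}$$

By the proof of (9), $y$ increases through $\pi/2$ at one point $x_1$ and then stays in $(\pi/2,3\pi/2)$. Since $u''=-u\cos y$, the function $u'$ decreases strictly on $(0,x_1)$ and is negative afterwards. Equation (4) also gives $\int_0^{x_1}F<y'(0)$. If $u'(0)\ge0$, the right side of (10) would therefore be strictly smaller than the left side. So $u'(0)<0$.

Pairing $u$ with the positive even ground state $\psi_0$ now yields $\Gamma_0\int_0^\infty u\psi_0=-u'(0)\psi_0(0)>0$.

For (ii), let $\mathcal R$ be the Dirichlet inverse of $1-\partial_x^2$ on the half-line. Its kernel is $e^{-\max(x,s)}\sinh\min(x,s)\le e^{-x}\sinh s$. Hence $z=2\pi e^{-x}-\mathcal RF$ satisfies

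$$0\le z\le2\pi e^{-x}\le8\arctan e^{-x}=2\pi-2y_0 .$$

The function $\overline y=2\pi-y_0-z$ thus lies above $y_0$. It is a supersolution, because

$$-\overline y''-\sin\overline y=F+z+\sin(y_0+z)-\sin y_0\ge F .$$

So $y_0\le y\le2\pi-y_0$ and $\widehat L\ge\widehat L_0$. There is therefore at most one eigenvalue below $1$.

For (iii), we have $-v''+v\ge F$, so $v\ge\mathcal RF$ and

$$\mathcal RF-4e^{-x}\le y-\pi<\pi/2 .$$

If $F\ge\epsilon$ on a long interval, the potential of $\widehat L$ is at most $\cos(\epsilon/2)<1$ on its middle third. This gives as many eigenvalues as we wish.

If $F\ge c/x$ for large $x$, the potential is at most $1-[c^2/2-o(1)]/x^2$. Kneser's oscillation criterion gives infinitely many eigenvalues below $1$ when $c^2/2>1/4$. The same criterion was used for the solvable force of Ref. [7].

For (iv), take $F=\alpha\chi(x-R)+\alpha^3xe^{-x^2}$ on $x>0$, where $\alpha=e^{-\nu'R}$, $\nu<\nu'<1$, and $R$ is large. We have $-v''+qv=F$ with $|q|\le1$ and $q\ge-\cos Y$, where $Y$ is taken at $f=1/2$. Since $\mu(1/2)>0$, it follows that $\|v\|_{H^1}=O(\alpha)$.

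Expanding $\sin(y_0+v)$ gives $\widehat L_0v\le F+v^3/6$. We test this against $x\,\mathrm{sech}\,x$, for which $\widehat L_0(x\,\mathrm{sech}\,x)=\sin y_0$, and obtain

$$\int_0^\infty v\sin y_0\,dx=O(\alpha Re^{-R}+\alpha^3)=o(\alpha^2).$$

The change in the potential is $\Delta=\cos y_0\,(1-\cos v)+\sin y_0\sin v$. Where $\cos y_0>0$ we have $\tanh^2x\le\sin y_0$. On $[R,R+1]$, $\cos y_0$ is close to $-1$, and $v\ge\mathcal RF$ exceeds a fixed multiple of $\alpha$. Therefore, for some fixed $c>0$,

$$\int_0^\infty\Delta\tanh^2x\,dx\le2\int_0^\infty v\sin y_0\,dx-c\alpha^2<0 .$$

Cutting off $\tanh x$ as in (6) produces an odd eigenfunction with eigenvalue below $1$. ∎

These modes arise because a pinning force can push the tails of the kink past the vacuum values. The monotone kinks of the family (2) never show this effect.

*What happens in the full nonlinear evolution?*

From now on $\gamma\ge2$, and $F$ and $\phi-\pi$ are odd in $x$. We say that the soliton *splits* if there are a static antikink $\phi_\infty$, centered at the origin, and a position $X(t)\to\infty$ such that

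$$\sup_{x\ge0}\left|\phi(x,t)-\phi_\infty(x)-4\arctan e^{x-X(t)}\right|\to0\qquad(t\to\infty). \tag{11}$$

By symmetry, the final state is then one pinned antisoliton and exactly two escaping solitons.

**Result 4.** *Let the soliton start at rest from $\phi=4\arctan e^x$.*

*(i) If $|F(x,t)|\le f_*$, then the bounds (9), with $f=f_*$, hold for all time, whatever the time dependence of $F$. The origin remains the only center.*

*(ii) For each $f\in(f_*,1)$ there is $\delta>0$ with the following property. Every integrable static force with $0\le-F\le1$ on $x>0$ and $-F\ge f$ on $[\delta,1/\delta]$ splits the soliton.*

**Result 5.** *Take the force (2) with any $B<B_*$, and the initial data of Ref. [5],*

$$\phi(x,0)=4\arctan e^{Bx}+C\psi_1,\qquad\phi_t(x,0)=0,\qquad0<|C|\le2|\Gamma_1| .$$

*If $C<0$, the soliton splits. If $C>0$, it converges locally uniformly to a narrower kink whose internal modes are all stable.*

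Both proofs use a comparison principle and a criterion for splitting. Put $p=\pi-\phi$ and $g=-F$ on $x>0$. Static solutions then obey Eqs. (4) and (5) with $(p,g)$ in place of $(y,F)$.

A solution starting at rest from $p_0$ can be continued to $t<0$ as a static one, held by the force $g_0=-p_0''-\sin p_0$. With $\kappa=\gamma/2$, d'Alembert's formula reads

$$p(x,t)=\frac12\int_0^\infty e^{-\kappa\tau}\int_{|x-\tau|}^{x+\tau}\left[\kappa^2p+\sin p+g\right](s,t-\tau)\,ds\,d\tau. \tag{12}$$

The kernel is positive, and $\kappa^2p+\sin p$ is nondecreasing because $\kappa\ge1$. So two solutions that are ordered for $t\le0$, and whose forces are ordered in the same way at all times, stay ordered. To see this, apply Gronwall's inequality to the negative part of their difference. This is a half-line version of the maximum principle for the telegraph equation [10].

A static upper barrier may also have $p(0)>0$, since this only adds $p(0)e^{-\kappa x}$ to (12). Likewise a lower barrier may have $p(0)<0$.

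Suppose now that $g$ is static, with $g_0\le g\le1$ and $p_0\le3\pi/2$. Compare $p$ with $p_0$, then with its own time translates, and finally with the constant $3\pi/2$. We find that $p$ is nondecreasing in $t$ and tends to a limit $p_\infty\le3\pi/2$. By (12) the limit is a static solution, and by Dini's theorem the convergence is locally uniform.

The criterion is as follows. *If in addition $g\ge0$ is integrable, $0\le p_0+\pi\in H^1$, and $p_\infty>0$ for all $x>0$, then the soliton splits.*

By the third fact above, $p_\infty\to\pi$, so $\phi_\infty=\pi-p_\infty$ is an antikink. The energy

$$\int_0^\infty\left[\tfrac12p_t^2+\tfrac12p_x^2+1+\cos p-gp\right]dx$$

is bounded below and decreases at the rate $\gamma\|p_t\|^2$. Hence $\|p_x\|$ and $\|p_t\|$ are bounded, $p$ is uniformly continuous, and $\int_0^\infty\|p_t\|^2dt<\infty$.

Take any sequence with $x_n,t_n\to\infty$. A subsequence of the translates $p(x_n+\cdot,t_n+\cdot)$ converges locally uniformly to a static, unforced solution of finite energy with values in $[-\pi,\pi]$. The only such solutions are $\pm\pi$ and the translates of $\pm y_0$. Compactness arguments of this kind are standard for damped Klein-Gordon equations [11].

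For large $x$, let $T(x)$ be the first time at which $p(x,\cdot)$ vanishes. It is finite because $p_\infty>0$. It tends to infinity with $x$ because $p(\infty,t)=-\pi$ for each $t$. So near every distant zero, the profile is close either to $y_0$ (a rising zero) or to $-y_0$ (a falling zero).

Suppose that a distant zero $(x,t)$ is rising. Then $T(x+1)<t$. The zero at $(x+1,T(x+1))$ is rising too, since otherwise $p(x,\cdot)$ would have been positive before time $t$. Iterating gives $T(x+n)<t$ for all $n$, which is impossible. Thus every distant zero is falling.

Let $X(t)$ be the largest zero of $p(\cdot,t)$. It tends to infinity, and the profile near it tends to $-y_0$. At late times there is no zero in $[1,X-1]$: the last such zero would be distant, hence falling, and yet followed by positive values up to $X-1$. So the limits of translates far behind $X$ equal $\pi$, and those far ahead of $X$ equal $-\pi$. Together with the local convergence to $p_\infty$, this gives (11) and proves the criterion.

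We need one more observation about bounded static solutions with $g\ge0$. By Eq. (5), $E$ does not decrease during a descent. If $p'<0$ and $E>0$ at one point, $p$ would therefore fall to $-\infty$. Thus

$$p'<0\ \Longrightarrow\ E\le0. \tag{13}$$

In particular, *once $p$ reaches $\pi$ it never returns below $\pi$*. Such a descent would start with $E\ge0$. By (13) it would have $E\equiv0$ and hence $g\equiv0$, and then $p$ could not leave $\pi$.

We can now prove Result 4. The static functions $-Y$ and $b-2\pi$ have forces $f_*$ and $-f_*$. They enclose $p_0=-y_0$, by (9) applied to $F=0$. Comparison gives (i).

For (ii), comparison and the criterion reduce the problem to the force equal to $f$ on $[\delta,1/\delta]$ and zero elsewhere. We must show that its limit state $p_\delta\in[-\pi,3\pi/2]$ is positive for $x>0$.

As $\delta\to0$, subsequences of $p_\delta$ converge in $C^1_{\rm loc}[0,\infty)$ to an orbit $P$ of a particle in the potential $fP-\cos P$, with $P(0)=0$. The condition $f>f_*$ says precisely that this potential lies strictly below its initial value for all $P<0$.

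If the particle has too little energy to reach the hilltop at $\pi+\arcsin f$, it therefore escapes to $-\infty$. The same happens if it starts to the left. If it crosses the hilltop, it passes $3\pi/2$. All these cases violate the bounds on $p_\delta$, so $P'>0$ and $P\to\pi+\arcsin f$.

For small $\delta$, then, $p_\delta$ increases from $0$ to a value above $\pi$, and afterwards it cannot return below $\pi$. ∎

We turn to Result 5. Write $y_B(x)=y_0(Bx)$, so that $g=(1-B^2)\sin y_B$ and $p_0=-y_B-C\psi_1$. Taylor's formula gives

$$g_0-g=|\Gamma_1|\,C\psi_1+r,\qquad|r|\le\tfrac12C^2\psi_1^2 .$$

Since $0\le\psi_1\le\frac12\sin y_B$ and $|C|\le2|\Gamma_1|<2$, the difference $g_0-g$ has the sign of $C$.

Let $C>0$. Then $p$ is nonincreasing in time. It stays above the barrier $-\pi$, because $y_B+\sin y_B\le\pi$. Its limit gives a kink $y_\infty$ with $y_B<y_\infty\le\pi$ for $x>0$. For $z=y_\infty-y_B$, concavity of the sine gives

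$$(-\partial_x^2-\cos y_\infty)z=\sin y_\infty-\sin y_B-z\cos y_\infty>0 .$$

Pairing with the first odd eigenfunction of the new kink shows that its eigenvalue is positive.

Let $C<0$. Then $p$ increases to a static limit, which we now call $p$, and $v=p+y_B>0$ for $x>0$. By the criterion, it suffices to prove that $p>0$.

Put $\xi=Bx$ and $\theta=y_B/2$, so that $\sin\theta=\tanh\xi$ and $\cos\theta=\mathrm{sech}\,\xi$. The function $\psi=\sin\theta\,\cos^{1/B}\theta$ satisfies

$$(-\partial_x^2-\cos y_B)\psi=-(1-3B-2B^2)\,\psi\,\mathrm{sech}^2\xi<0,$$

because $B_*$ is the positive root of $1-3B-2B^2$. Hence, wherever $p\le0$, the Wronskian $W=v'\psi-v\psi'$ obeys

$$W'<\psi\left[\sin(y_B-v)-\sin y_B+v\cos y_B\right]\le0 .$$

It follows that $p$ cannot turn negative at a zero where $W\le0$. Otherwise $v/\psi$ would decrease from there on, as long as $p\le0$. Since $\psi/y_B$ also decreases, $v/y_B$ would stay below $1$, and $p$ would stay negative. Then $W$ would be negative and decreasing forever, whereas $W\to0$ at infinity.

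At the origin, $W=0$ and $g'>0$. So $p'(0)\le0$ would make $p$ turn negative, and we conclude that $p'(0)>0$.

Suppose that $p$ has a first positive zero $\ell$, and put $m=-p'(\ell)$. Then $m>0$ because $p''(\ell)<0$, and $m<2$ by (13) and $g>0$. On $(0,\ell)$ we have $0<p<\pi$, so $p$ is concave there, with a maximum $p_1$ at some point $x_1$.

From here on, $\xi$ and $\theta$ are evaluated at $\ell$. The necessary condition $W(\ell)>0$ gives

$$m<2\theta\sin\theta+2B\cos\theta\,(1-\theta\cot\theta)\le2\left(1+\frac B3\right)\theta\sin\theta. \tag{14}$$

The last step uses $\sin\theta-\theta\cos\theta\le\theta^3/3$ and $\theta^2\le\sin\theta\tan\theta$.

By (5), the minimum of $E$ on $[0,\ell]$ is at $x_1$. With $k=\sin(p_1/2)$, this means $p'^2\ge4[k^2-\sin^2(p/2)]$. So $\ell\le2K(k)$, where $K$ is the complete elliptic integral. The inequality $K(k)+\frac12\ln(1-k^2)\le\pi/2$ [12] then gives

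$$1-k^2\le e^{\pi-\ell}. \tag{15}$$

Also $g(x)\ge g(\ell)\,x/\ell$ on $[0,\ell]$, because $g/x$ decreases. We distinguish two cases.

First let $p_1\le\pi/2$. Then (15) gives $\ell\le\pi+\ln2$. With $\omega^2=2/\pi$ and $\zeta=\omega\ell$, we have $\zeta<\pi$, $\xi<1.1$ and $\zeta^2\ge8\xi^2$. Multiply $-p''\ge\omega^2p+g(\ell)x/\ell$ by $\sin\omega x$ and integrate over $[0,\ell]$. Since the series of $1-\zeta\cot\zeta$ has positive coefficients,

$$m\ge g(\ell)\,\ell\,\frac{1-\zeta\cot\zeta}{\zeta^2}\ge\frac{g(\ell)\,\ell}3\left(1+\frac{\zeta^2}{15}+\frac{2\zeta^4}{315}\right)\ge\frac{g(\ell)\,\ell}{3}\cosh\xi .$$

The last expression equals $2(1-B^2)\,\xi\sin\theta/(3B)$. Since $(1-B^2)/B>3+B$ and $\xi\ge\theta$, this contradicts (14).

Now let $p_1>\pi/2$. Concavity gives $\int_{x_1}^\ell x|p'|\,dx\ge\ell p_1/2$. Equation (5) therefore yields

$$m^2=4k^2+2\int_{x_1}^{\ell}g|p'|\,dx\ge4k^2+\frac\pi2g(\ell),\qquad4k^2>2. \tag{16}$$

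The function $g$ decreases for $\theta\ge\pi/4$. At $\xi=1.2$ we have $\theta<0.986$, $\sin\theta<0.834$ and $\frac\pi2g>1.33$, for all $B<B_*$. There are three ranges to check.

- If $\theta\le\pi/4$, then (14) gives $m<1.22$, while (16) gives $m>\sqrt2$.
- If $\theta\ge\pi/4$ and $\xi\le1.2$, then (14) gives $m^2<3.24$, while (16) gives $m^2>3.33$.
- If $\xi\ge1.2$, we use that $e^xg(x)$ increases and that $1.2/B>4.27$. These give $\frac\pi2g(\ell)>1.33\,e^{4.27-\ell}>4e^{\pi-\ell}$. Then (15) and (16) give $m>2$, although $m<2$.

Each range is contradictory. So $p>0$ for all $x>0$, and the soliton splits. ∎

In summary, an internal mode appears under arbitrarily weak stretching, and it can also appear at a stable pinning site. Its instability, in contrast, requires a finite force. The smallest amplitude beyond which it can occur is $f_*=0.7246\ldots$, well below the value $0.921\ldots$ of the solvable family (2).

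The same amplitude separates the odd forces that can never break a strongly damped soliton from those that can. For the family (2), an unstable mode alone does not decide the outcome: one sign of the deformation splits the soliton, and the other leads to a narrower one.

The dynamical results rely on odd symmetry and on $\gamma\ge2$. They do not cover weak damping, such as the value $\gamma=0.1$ used in the simulations of Ref. [6], where the comparison principle is unavailable.

---

[1] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[2] D. K. Campbell, J. F. Schonfeld, and C. A. Wingate, Physica D **9**, 1 (1983).

[3] Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny, and M. Peyrard, Phys. Rev. Lett. **80**, 5032 (1998).

[4] N. R. Quintero, A. Sánchez, and F. G. Mertens, Phys. Rev. E **62**, R60 (2000).

[5] J. A. González, A. Bellorín, and L. E. Guerrero, Phys. Rev. E **65**, 065601(R) (2002).

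[6] J. A. González, A. Bellorín, and L. E. Guerrero, *How to excite the internal modes of sine-Gordon solitons*, arXiv:nlin/0211038.

[7] J. A. González, A. Bellorín, M. A. García-Ñustes, L. E. Guerrero, S. Jiménez, and L. Vázquez, *Arbitrarily large numbers of kink internal modes in inhomogeneous sine-Gordon equations*, arXiv:1607.03484.

[8] M. A. García-Ñustes, J. F. Marín, and J. A. González, arXiv:1605.04990; J. F. Marín, arXiv:1708.01468.

[9] J. A. González and J. A. Hołyst, Phys. Rev. B **45**, 10338 (1992).

[10] J. Mawhin, R. Ortega, and A. M. Robles-Pérez, J. Math. Anal. Appl. **251**, 695 (2000).

[11] R. Côte, Y. Martel, and X. Yuan, *Long-time asymptotics of the one-dimensional damped nonlinear Klein-Gordon equation*, arXiv:2002.01826.

[12] *NIST Digital Library of Mathematical Functions*, Sec. 19.9(i).
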